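\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbf P}}
\def\L{{\mathcal L}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Codes on the plane blown up at a point of degree 3]{Parameters of codes on the projective plane blown up at a point of degree 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the projective plane over $\F_q$ blown up at a non collinear point of degree $3$. Couvreur computed the parameters of the codes on $Z$ given by the curves of degree $3$, $4$ and $5$ through this point. We compute them in every degree and over every finite field. We then allow multiplicities. A curve of degree $a+2b$ with multiplicity $b\leq a$ at the point is shown to have at most $(a+b)q+2$ rational points in three explicit ranges. For large $q$ and $2^ba\leq q$, this gives the exact parameters $[q^2+q+1,\binom{a+b+2}{2}+ab,q^2-(a+b-1)q-1]$. Three families of curves show that the bound is false in general and that two of the ranges are almost optimal.
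\end{abstract}

\maketitle

\section*{Introduction}

The minimum distance of an Algebraic Geometry code on a surface is governed by the members of a linear system which have the most rational points. Zarzar \cite{zarzar} observed that these members are easier to control when the Picard number is small. Following this idea, Couvreur \cite{couvreur} considered the plane blown up at a closed point $P$ of degree $3$. On this surface $Z$, the curves of degree $i$ through $P$ define a line bundle $\L_i$. For $i=3,4,5$, he proved that $C_L(Z,\L_i)$ has parameters
\begin{equation}\label{old}
\textstyle\left[q^2+q+1,\ \binom{i+2}{2}-3,\ q^2-(i-2)q-1\right].
\end{equation}
Two of these codes improved the tables of the time.

Afterwards, Couvreur and Duursma \cite{CD} treated all line bundles on smooth quadrics, using a BCH structure in the elliptic case. Little and Schenck \cite{LS} studied the anticanonical bundle of $Z$ and its square. Koshelev \cite{koshelev} introduced codes on non split toric varieties, of which $Z$ is an example, and anticanonical codes on other del Pezzo surfaces appear in \cite{blache}. We know of no determination of the minimum distance on $Z$ for general line bundles.

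Our first result (Theorem \ref{ThmA}) gives the parameters of $C_L(Z,\L_i)$ for all $i$ and all $q$. Formula (\ref{old}) rests on the bound $(i-1)q+2$ for plane curves which are not unions of rational lines (see also \cite{datta}). We show that it stops being exact when $i$ exceeds $(q+5)/2$. From there until $i=q-2$, the minimum distance is $(q-2)(q+3-i)$.

Every line bundle on $Z$ gives the same code as some $\L_{a,b}$, the bundle of curves of degree $a+2b$ with multiplicity $b$ at $P$. The natural extension of Couvreur's estimate is
\begin{equation}\label{bound}
\sharp C(\F_q)\leq (a+b)q+2 .
\end{equation}
It gives the same distance for all bundles with the same $s=a+b$. The dimension, however, grows from $\binom{s+2}{2}+s-1$ for $\L_{s+1}$ to $\binom{s+2}{2}+\lfloor s^2/4\rfloor$ for the balanced bundle. Our second result (Theorem \ref{ThmB}) proves (\ref{bound}) in three ranges and shows that it is reached when $2^ba\leq q$.

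The bound does not hold without restriction (Proposition \ref{counter}). For instance, we prove it for $q\geq 4096$ and $a+b\leq q^{2/3}-3$, while it fails at $a+b=q^{2/3}$ for infinitely many $q$. The cases left open are listed in Remark \ref{open}.

\subsection*{Outline of the article}
Section \ref{S1} describes $Z$ and states the results which we quote. Section \ref{S2} collects inequalities for plane curves. The bundles $\L_i$ are treated in Section \ref{S3} and the bundles $\L_{a,b}$ in Section \ref{S4}. Section \ref{S5} contains the counterexamples.

\section{Prerequisites}\label{S1}

\subsection{Notations}
Set $n:=q^2+q+1$. We write $X=(X_1,X_2,X_3)$ for the coordinates of $\P^2$. Powers of a triple are taken coordinatewise, and $\cdot$ and $\wedge$ denote the dot and cross products. It is classical that the entries of $X\wedge X^q$ generate the homogeneous ideal of $\P^2(\F_q)$. The \emph{weight} of a form is the number of rational points at which it does not vanish. The code $C_L(Z,\L)$ is obtained by evaluating $H^0(Z,\L)$ at all the rational points of $Z$.

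\subsection{The surface $Z$}\label{surf}
Let $P$ be a closed point of degree $3$ whose geometric points $p_1$, $p_2=p_1^q$, $p_3=p_2^q$ are not collinear. The coordinates of $p_1$ form a basis of $\F_{q^3}/\F_q$, so all such points are equivalent under $\mathrm{PGL}_3(\F_q)$. Identify $\F_q^3$ with $\F_{q^3}$ and let $U_1,U_2,U_3$ be the linear forms $x,x^q,x^{q^2}$. One may take for $P$ the vertices of the triangle $U_1U_2U_3=0$.

Let $Z$ be the blow up of $\P^2$ at $P$. Denote by $E$ the exceptional divisor, by $E'$ the strict transform of the triangle and by $L$ the pullback of a line. Set $L':=2L-E$. The curves $E$ and $E'$ have no rational point and $Z(\F_q)=\P^2(\F_q)$. The quadratic transformation $x\mapsto x^{q+q^2}$ lifts to an involution $\iota$ of $Z$ over $\F_q$, which exchanges $L$ with $L'$ and $E$ with $E'$. The classes $L,L'$ form a basis of $\mathrm{Pic}_{\F_q}(Z)$.

\begin{defn}
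A divisor has \emph{type} $(a,b)$ if its class is $aL+bL'$. We set $\L_{a,b}:=\O_Z(aL+bL')$ and $\L_i:=\L_{i-2,1}$.
\end{defn}

A divisor $C$ of type $(a,b)$ satisfies $C.E=3b$ and $C.E'=3a$. The divisors $E$ and $E'$ have types $(2,-1)$ and $(-1,2)$. Any other prime divisor has $a,b\geq 0$, and is the strict transform of a plane curve of degree $a+2b$ with multiplicity exactly $b$ at $P$. Removing $E$ or $E'$ from a fixed part does not change a code. Using $\iota$, it is therefore enough to consider $a\geq b\geq 0$. The case $b=0$ is that of projective Reed--Muller codes \cite{sorensen}.

For $a,b\geq0$, the monomials in $U_1,U_2,U_3$ of degree $a+2b$ with all exponents at most $a+b$ form a basis of the sections of $\L_{a,b}$ over $\F_{q^3}$. Thus
\begin{equation}\label{dim}
\textstyle\dim H^0(Z,\L_{a,b})=\binom{a+2b+2}{2}-3\binom{b+1}{2}=\binom{a+b+2}{2}+ab .
\end{equation}

\subsection{Known results on curves and vector bundles}

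\begin{thm}[Homma Kim \cite{HK}; {\cite[\S 1.4]{couvreur}}]\label{HK}
Let $C$ be a plane curve of degree $d$ over $\F_q$.
\begin{enumerate}[(i)]
\item If $C$ contains no rational line and $(q,d)\neq(4,4)$, then $\sharp C(\F_q)\leq (d-1)q+1$.
\item If $C$ is not a union of rational lines, then $\sharp C(\F_q)\leq (d-1)q+2$.
\end{enumerate}
\end{thm}

\begin{thm}[Hirschfeld Storme Thas Voloch \cite{HSTV}]\label{HSTV}
Let $q>4$ be a square. A plane curve over $\F_q$ of degree $\sqrt q+1$, without linear component and with at least $q\sqrt q+1$ rational points, is a Hermitian curve.
\end{thm}

\begin{thm}[Ihara \cite{ihara}]\label{ihara}
If a smooth projective curve of genus $g$ has $q+1+t$ rational points with $t>0$, then $t^2\leq gq^2+2g^2q$.
\end{thm}

\begin{thm}[Schwarzenberger \cite{schw}]\label{schw}
Let $\E$ be a vector bundle of rank $2$ on $\P^2$, in any characteristic. If $c_1^2>4c_2$, then $H^0(\E(-j))\neq 0$ for some $j>c_1/2$.
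\end{thm}

\section{Plane curves and the Frobenius map}\label{S2}

\subsection{Context and notations}
Let $C$ be a geometrically irreducible plane curve of degree $d$, with normalisation $\widetilde C$ of genus $g$. For $R\in\P^2(\F_q)$, let $m_R$ be the multiplicity of $C$ at $R$. Set
$$
N:=\sharp\{R\ |\ m_R>0\},\qquad M:=\sum_R m_R,\qquad M_2:=\sum_R m_R^2 .
$$
The triple $\gamma:=X\wedge X^q$ defines a morphism from $\widetilde C$ to the dual plane. Its base divisor has degree $M$, hence
\begin{equation}\label{D}
D:=\deg\gamma^\star\O(1)=(q+1)d-M .
\end{equation}
Until the end of \S\ref{ncl}, we assume that $C$ is defined over $\F_q$ and that $d\geq2$. We denote by $b$ its multiplicity at $P$, so that
\begin{equation}\label{genus}
2g-2+2d\leq d(d-1)-3b(b-1).
\end{equation}

\begin{lem}\label{basic}
We have $D\geq qm_R$ for every rational point $R$, and $D\geq (q+1)b$. In particular, $N\leq M\leq (q+1)(d-b)$.
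\end{lem}

\begin{proof}
The form $\det(R,X,X^q)$ is the product of the $q+1$ rational lines through $R$. It vanishes to order at least $(q+1)m_R$ above $R$, where the base divisor has degree $m_R$. This gives the first inequality.

The form $\det(p_2,X,X^q)$ is nonzero on $C$. Otherwise its conjugates would vanish on $C$ too, and so would $X\wedge X^q$. It vanishes to order at least $b$ above $p_2$. Since $X^q-p_2=(X-p_1)^q$ in an affine chart, it vanishes to order at least $qb$ above $p_1$.
\end{proof}

The curve is \emph{Frobenius classical} if $\det(X,dX,X^q)\neq0$ on $\widetilde C$. The next lemma is the bound of St\"ohr and Voloch \cite{SV}, with multiplicities.

\begin{lem}\label{SV}
If $C$ is Frobenius classical, then $2M\leq (q+2)d+2g-2$.
\end{lem}

\begin{proof}
The determinant is a section of $\Omega_{\widetilde C}(q+2)$. In affine coordinates centred at a rational point, it is $\pm\big((x^q-x)dy-(y^q-y)dx\big)$. On a branch of multiplicity $j$ we may assume $\mathrm{ord}\,x=j\leq \mathrm{ord}\,y$. As $x\,dy-y\,dx=x^2d(y/x)$, the section vanishes there to order at least $2j$.
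\end{proof}

\subsection{Frobenius nonclassical curves}\label{ncl}
We compare a nonclassical curve with its dual on a Frobenius incidence surface in the sense of Shimada \cite{shimada}. The lower bound in (c) below is due to Hefez and Voloch \cite{HV} for smooth curves, and to Borges and Homma \cite{BH} in general.

\begin{prop}\label{dual}
Assume that $C$ is Frobenius nonclassical and $d<q$. Set $N_1:=\sharp\widetilde C(\F_q)$. There are integers $\nu,\mu>1$ and $\delta$ such that $q=\nu\mu$, $D=\nu\delta$ and
\begin{enumerate}[\rm(a)]
\item $\nu\delta\leq 2g-2+2d$;
\item $d(q+1+2\nu-d)\leq(\nu+1)\nu\delta$;
\item $d(q+2-d)\leq N_1\leq (q+1)d-\nu\delta$;
\item $2g\leq\nu\delta+d^2/\nu$;
\item $2(q+1)\delta-\delta^2\leq M+2\mu d+\frac{\mu}{\nu}(M_2-d^2)$.
\end{enumerate}
The curve $\widetilde C$ has a plane model of degree $\delta$. The inequalities {\rm(a*), (b*), (c*)} obtained from {\rm(a), (b), (c)} by exchanging $(d,\nu)$ and $(\delta,\mu)$ also hold.
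\end{prop}

\begin{proof}
\textit{Step 1.} We have
$$
\gamma\wedge\gamma^q=\det(X,X^q,X^{q^2})\,X^q,\qquad \gamma\wedge d\gamma=\pm\det(X,dX,X^q)\,X^q=0 .
$$
The first determinant is the product of all rational lines, so it is nonzero on $C$. Hence $\gamma$ is nonconstant and inseparable. As a map to $\P^2$, write $\gamma=G^\nu$, where $\nu>1$ is a power of the characteristic and $G$ is separable and defined over $\F_q$.

Since $X\cdot G^\nu=0$, the line $G(t)^\nu$ meets $C$ with multiplicity at least $\nu$ at $t\in\widetilde C$. Thus $\nu\leq d<q$ and $\mu:=q/\nu>1$. The first identity gives $G\wedge G^q=X^\mu$ as maps. The function field of $\widetilde C$ is then both separable and purely inseparable over that of $C^*:=G(\widetilde C)$, so $G$ is birational.

Let $\delta$ be the degree of $C^*$, and define $M^*,M_2^*$ for $C^*$ as for $C$. By (\ref{D}),
$$
M=(q+1)d-\nu\delta,\qquad M^*=(q+1)\delta-\mu d .
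$$
From now on the situation is symmetric in $(X,d,\nu)$ and $(G,\delta,\mu)$. The triple $X\wedge dX$ of sections of $\Omega_{\widetilde C}(2)$ is nonzero and proportional to $G^\nu$. This gives (a), and (a*) by symmetry.

\medbreak
\noindent\textit{Step 2.} The map $(X,G)$ sends $\widetilde C$ birationally onto a curve $\Gamma$ of
$$
\Sigma:=\{X\cdot G^\nu=X^\mu\cdot G=0\}\subset\P^2\times\P^2 .
$$
The differentials $G^\nu\cdot dX$ and $X^\mu\cdot dG$ are independent, so $\Sigma$ is a smooth surface. Its canonical bundle is $\O(\mu-2,\nu-2)$. With $c:=-\Gamma^2$, adjunction gives
\begin{equation}\label{adj}
2g-2\leq(\mu-2)d+(\nu-2)\delta-c .
\end{equation}
Together with (a) and (a*), this yields
\begin{equation}\label{cb}
c\leq\mu d-2\delta,\qquad c\leq\nu\delta-2d .
\end{equation}

The surface $\{X\cdot W=X^q\cdot W=0\}$ is the blow up of $\P^2$ along $\P^2(\F_q)$. The map $(X,G)\mapsto(X,G^\nu)$ from $\Sigma$ to it is finite, bijective and of degree $\nu$. It sends $\Gamma$ birationally onto the strict transform of $C$, whose pullback is therefore $\nu\Gamma$. Taking self-intersections and using the symmetry, we get
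\begin{equation}\label{M2}
M_2=d^2+\nu c,\qquad M_2^*=\delta^2+\mu c .
\end{equation}

\medbreak
\noindent\textit{Step 3.} From $M\leq M_2\leq d^2+\nu(\nu\delta-2d)$ we get (b). A smooth rational point of $C$ gives a rational point of $\widetilde C$, so $2M-M_2\leq N_1\leq M$. With $M_2\leq d^2+\nu(\mu d-2\delta)$, this gives (c). Substituting $c\geq(M-d^2)/\nu$ in (\ref{adj}) gives $2g-2\leq(\nu-1)\delta-2d+d(d-1)/\nu$, hence (d). Finally, (e) is the inequality $2M^*-M_2^*\leq N_1\leq M$, rewritten with (\ref{M2}).
\end{proof}

\subsection{Forms of small weight}
The next proof follows the vector bundle method of Reider \cite{reider}.

\begin{lem}\label{unstable}
Let $F$ be a nonzero form over $\F_q$ of degree $d\leq q$ and weight $w$. Let $0\leq r\leq q-2$ and assume that $w<(q-1-r)(q+2-d+r)$. Then $F$ divides a nonzero form $\det(X,X^q,Y)$, where $Y$ is a triple of forms of degree $r$ over $\F_q$.
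\end{lem}

\begin{proof}
Let $\mathcal T$ be the tangent bundle of $\P^2$ and $\I$ the ideal sheaf of $\P^2(\F_q)$. The section $X^q$ of $\mathcal T(q-1)$ gives the Koszul sequence
$$
0\to\O\to\mathcal T(q-1)\to\I(2q+1)\to0 .
$$
Let $\E$ be the kernel of the induced map $\mathcal T(q-1)\to\O_{V(F)}(2q+1)$. The image of this map has no nonzero section with finite support, so $\E$ is locally free. Let $S$ be the set of the $w$ rational points outside $V(F)$ and put $e:=2q+1-d$. As $\I\cap(F)=F\,\I_S$, we have an exact sequence
$$
0\to\O\to\E\to\I_S(e)\to0 .
$$
Hence $c_1(\E)=e$ and $c_2(\E)=w$. With $u:=q+2-d+r$, the hypothesis reads $w<u(e-u)$. In particular $4w<e^2$.

Let $j$ be maximal with $H^0(\E(-j))\neq0$. By Theorem \ref{schw}, $j>e/2$. A nonzero section of $\E(-j)$ has finitely many zeros, so $c_2(\E(-j))=w-j(e-j)\geq0$. Thus $j(e-j)<u(e-u)$, which forces $e-j<u$. Since $j>0$, the section has nonzero image in $H^0(\I_S(e-j))$.

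So a nonzero form $F'$ of degree $u-1$ vanishes on $S$. The form $FF'$ has degree $q+1+r$ and vanishes on $\P^2(\F_q)$. It is therefore of the shape $Y\cdot(X\wedge X^q)$.
\end{proof}

For $r=1$, the factors of these determinants have been classified by Homma \cite{homma}. We need only their degrees, and include a short proof.

\begin{lem}\label{fragment}
Let $A$ be a $3\times 3$ matrix over $\F_q$ with $\det(X,X^q,AX)\neq0$. Any geometric component $C$ of this curve which is not a rational line has degree $d\geq q-1$.
\end{lem}

\begin{proof}
The only curve on which $X\wedge AX$ can vanish is an eigenspace of $A$ of dimension $2$, and this is a rational line. Hence $\gamma=X\wedge AX$ on $C$. This gives $D\leq2d$ and $M\geq(q-1)d$.

If $C$ is not defined over $\F_q$, B\'ezout's Theorem for $C$ and a conjugate gives $M\leq d^2$. If $C$ is defined over $\F_q$ and Frobenius classical, Lemma \ref{SV} gives $2M\leq d(d+q-1)$. If it is nonclassical and $d<q$, Proposition \ref{dual}(b) gives $q+1+2\nu-d\leq2(\nu+1)$. In each case $d\geq q-1$.
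\end{proof}

\section{The codes $C_L(Z,\L_i)$}\label{S3}

\begin{thm}\label{ThmA}
For $3\leq i\leq q$, the code $C_L(Z,\L_i)$ has parameters $[q^2+q+1,\binom{i+2}{2}-3,d_{\min}]$, where
$$
d_{\min}=\left\{
\begin{array}{cl}
q^2-(i-2)q-1 & \textrm{if } 2i\leq q+5 \textrm{ or } i=q,\\
(q-2)(q+3-i) & \textrm{if } 2i>q+5 \textrm{ and } i\leq q-2,\\
3q & \textrm{if } 2i>q+5 \textrm{ and } i=q-1.
\end{array}\right.
$$
For $i\geq q+1$, it is the whole projective Reed--Muller code of order $i$, whose parameters are given in \cite{sorensen}.
\end{thm}

\begin{proof}
For $i\leq q$, Proposition \ref{weights} below gives the minimum distance. It also shows that evaluation is injective, so the dimension is given by (\ref{dim}).

Let $i\geq q+1$. For $R\in\F_q^3$, the form $X_1^{i-q-1}\det(R,X,X^q)$ vanishes on $\P^2(\F_q)$. The line $(p_1p_2)$ has no rational point, so these $q^3$ forms take every value of $\F_{q^3}$ at $p_1$. Any form of degree $i$ can thus be made to vanish at $P$ without changing its codeword.
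\end{proof}

\begin{prop}\label{weights}
For $3\leq i\leq q$, the least weight of a nonzero form $F$ of degree $i$ vanishing at $P$ is the integer $d_{\min}$ above.
\end{prop}

\begin{proof}
\textit{Step 1. Lower bounds.} No rational line contains $P$. By Theorem \ref{HK}(ii), the weight $w$ of $F$ is at least $q^2-(i-2)q-1$.

Assume that $i\leq q-1$ and $w<(q-2)(q+3-i)$. By Lemma \ref{unstable} with $r=1$ and Lemma \ref{fragment}, a geometric component of $V(F)$ through $p_1$ has degree at least $q-1$. Hence $i=q-1$ and $V(F)$ is irreducible, so $w\geq3q$ by Theorem \ref{HK}(i). This proves the second lower bound. It also proves the third one, since in that case $q\geq8$ and $4(q-2)\geq3q$.

\medbreak
\noindent\textit{Step 2. A conic and concurrent lines.} Let $K$ be a smooth conic through $P$. Let $R$ be an internal point of $K$ if $q$ is odd, and a rational point off $K$ other than the nucleus if $q$ is even. Among the rational lines through $R$, exactly $\lfloor\frac{q+1}{2}\rfloor$ miss $K(\F_q)$, and as many meet it twice.

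If $2i\leq q+5$, add to $K$ any $i-2$ lines of the first kind. The union has $(i-1)q+2$ rational points. If $2i>q+5$, add to $K$ all the lines through $R$ except $q+3-i$ lines of the second kind. The union has degree $i$ and weight $(q-2)(q+3-i)$.

\medbreak
\noindent\textit{Step 3. Degrees $q-1$ and $q$.} Take distinct $\lambda_1,\lambda_2,\lambda_3\in\F_q$ and consider Sziklai's form \cite{sziklai}
$$
F:=(\lambda_2-\lambda_3)X_1^{q-1}+(\lambda_3-\lambda_1)X_2^{q-1}+(\lambda_1-\lambda_2)X_3^{q-1}.
$$
The rational points where $F\neq0$ are those of the triangle $X_1X_2X_3=0$. So $F$ has weight $3q$ and $X_1F$ has weight $2q-1$, as required. By \S\ref{surf}, it remains to find a non collinear point of degree $3$ on $V(F)$.

The polynomial $\prod_j(T-\lambda_j)$ is not injective on $\F_q$, so it misses a value $c$. Let $\theta\in\F_{q^3}$ be a root of the irreducible cubic $\prod_j(T-\lambda_j)-c$. Each $\theta-\lambda_j$ has norm $c$. By Hilbert's Theorem 90, there are $\xi_j\in\F_{q^3}^\times$ with $\xi_j^{q-1}=(\theta-\lambda_j)/(\theta-\lambda_1)$, and then $F(\xi)=0$. Up to a nonzero factor, $\det(\xi,\xi^q,\xi^{q^2})$ is the determinant with rows $\big(1,\ \theta-\lambda_j,\ (\theta-\lambda_j)(\theta^q-\lambda_j)\big)$. Up to sign, this is the Vandermonde determinant of the $\lambda_j$'s, which is nonzero.
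\end{proof}

Table \ref{T1} lists some cases in which formula (\ref{old}) underestimates the minimum distance.

\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q$ & $i$ & $n$ & $k$ & $d_{\min}$ & Formula (\ref{old})\\
\hline
8 & 7 & 73 & 33 & 24 & 23\\
11 & 9 & 133 & 52 & 45 & 43\\
13 & 11 & 183 & 75 & 55 & 51\\
16 & 14 & 273 & 117 & 70 & 63\\
\hline
\end{tabular}
\medbreak
\caption{Some codes $C_L(Z,\L_i)$ with $2i>q+5$.}
\label{T1}
\end{table}

\section{The codes $C_L(Z,\L_{a,b})$}\label{S4}

\begin{thm}\label{ThmB}
Let $a\geq b\geq1$ satisfy one of the following conditions:
\begin{enumerate}[(i)]
\item $q$ is prime and $a+5b\leq q$;
\item $q\geq4096$ and $a+b\leq q^{2/3}-3$;
\item $q\geq1000b^3$ and $a+2b<q-b^2$.
\end{enumerate}
Then every effective divisor of type $(a,b)$ has at most $(a+b)q+2$ rational points, and $C_L(Z,\L_{a,b})$ has parameters
$$
\textstyle\left[q^2+q+1,\ \binom{a+b+2}{2}+ab,\ \geq q^2-(a+b-1)q-1\right].
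$$
If moreover $2^ba\leq q$, this bound is the minimum distance.
\end{thm}

\begin{proof}
Set $s:=a+b$. Each condition implies $a+2b\leq q$. The dimension is given by (\ref{dim}) and Proposition \ref{BCH}, and the last assertion by Proposition \ref{reached}.

Let $C$ be effective of type $(a,b)$. By Proposition \ref{BCH}, we may assume that it contains neither $E$ nor $E'$. Its prime components $C_j$ then have types $(a_j,b_j)$ with $0\leq a_j\leq a$ and $0\leq b_j\leq b$. The pair $(\max(a_j,b_j),\min(a_j,b_j))$ therefore satisfies the same condition as $(a,b)$. Put $s_j:=a_j+b_j$, so that $\sum s_j\leq s$.

Apply Propositions \ref{BCH} and \ref{irred} to $C_j$ if $a_j\geq b_j$, and to $\iota(C_j)$ otherwise. We get $\sharp C_j(\F_q)\leq s_jq$, except for two families of components with $s_jq+1$ points. The first family consists of rational lines and Hermitian curves. The second consists of images of such curves by $\iota$.

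Two members of one family always share a rational point. This is clear for two lines. Otherwise, view $\F_q^3$ as $\F_{\sqrt q}^6$. A line is given by two linear equations and a Hermitian curve by one quadratic equation, so the Chevalley--Warning theorem applies. Hence the union of the components in one family has at most $1+\sum s_jq$ rational points, the sum being over that family. Summing up, $\sharp C(\F_q)\leq sq+2$.
\end{proof}

\begin{cor}\label{exact}
Let $q\geq13$ be a prime, or let $q\geq6\cdot10^6$ be any prime power. For all $a\geq b\geq1$ with $2^ba\leq q$, the code $C_L(Z,\L_{a,b})$ has parameters
$$
\textstyle\left[q^2+q+1,\ \binom{a+b+2}{2}+ab,\ q^2-(a+b-1)q-1\right].
$$
\end{cor}

\begin{proof}
For $b=1$, use Theorem \ref{ThmA}. For $b\geq2$ and $q\geq13$ prime, (i) holds. For $q\geq6\cdot10^6$, (iii) holds, because $1000\cdot18^3\leq q$ and $2^bb\geq1000b^3$ for $b\geq19$.
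\end{proof}

For example, over $\F_{13}$ the bundle $\L_{3,2}$ gives a $[183,27,116]$ code, whereas $\L_6$ gives a $[183,25,116]$ code. Over $\F_{29}$, the bundle $\L_{3,3}$ gives a $[871,37,695]$ code, whereas $\L_7$ gives a $[871,33,695]$ code.

\subsection{A first bound}
The following estimate is the analogue for $Z$ of the BCH bound used in \cite{CD}.

\begin{prop}\label{BCH}
Let $C$ be effective of type $(a,b)$, with $s:=a+b\leq q$. Then $\sharp C(\F_q)\leq s(q+1)<n$. If $C$ contains $E$ or $E'$, or if $C$ is prime but not geometrically irreducible, then $\sharp C(\F_q)\leq sq$.
\end{prop}

\begin{proof}
Assume first that $C$ is prime and distinct from $E$ and $E'$. Its plane image has degree $d\leq2s$. If it is geometrically irreducible, then either it is a line or Lemma \ref{basic} applies. Otherwise its rational points lie on two conjugate curves of degree at most $d/2$, so there are at most $s^2\leq sq$ of them.

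The integer $s$ is additive and is positive on every prime divisor, so the first bound follows by summation. Since $E$ and $E'$ have $s=1$ and no rational point, a divisor containing one of them has at most $(s-1)(q+1)\leq sq$ points.
\end{proof}

\subsection{Irreducible curves}

\begin{prop}\label{irred}
Let $a\geq b\geq0$ satisfy (i), (ii) or (iii). Let $C$ be a geometrically irreducible plane curve over $\F_q$ of degree $d=a+2b\geq2$, with multiplicity exactly $b$ at $P$. If $C$ has more than $(a+b)q$ rational points, then it is Hermitian and has $(a+b)q+1$ of them.
\end{prop}

\begin{proof}
We use the notations of Section \ref{S2} and set $s:=a+b=d-b$. As $M\geq N>sq$ and $d\leq q$, Lemma \ref{basic} and (\ref{D}) give
\begin{equation}\label{Dr}
b(q+1)\leq D\leq bq+d-1<(b+1)q,\qquad M\leq s(q+1),\qquad m_R\leq b .
\end{equation}
In particular $b\geq1$, and then each condition implies $d\leq q-2$.

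\medbreak
\noindent\textit{Step 1. The curve is Frobenius nonclassical.} Otherwise, Lemma \ref{SV} and (\ref{genus}) give $qa+2\leq a^2+4ab+b^2-a+b$, that is
$$
q\leq a+4b-1+\frac{b^2+b-2}{a}<a+5b\leq3s .
$$
This contradicts (i) and (ii). Under (iii), it gives $a>q-5b>b^2+b$, hence $q\leq a+4b-1\leq a+2b+b^2$, again a contradiction.

So Proposition \ref{dual} applies, and the letters (a)--(e) refer to it. In particular $q=\nu\mu$ is not prime, which settles case (i).

\medbreak
\noindent\textit{Step 2. The case $b=1$.} With $D\leq q+d-1$, inequality (b) becomes $(d-\nu-1)(q-1-d)\leq0$. So $d\leq\nu+1$. As $D$ is a multiple of $\nu$ larger than $q$, we get $D=q+\nu$, $d=\nu+1$ and $\delta=\mu+1$. By (a) and (a*), $\nu\delta\leq d(d-1)$ and $\mu d\leq\delta(\delta-1)$. Therefore $\nu=\mu=\sqrt q=s$, and Theorem \ref{HSTV} concludes.

\medbreak
From now on $b\geq2$, so that $q\geq4096$, and we look for a contradiction. Set $x:=d/(q+1)$ and $y:=\delta/(q+1)$. From (c), (c*) and (\ref{Dr}),
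\begin{equation}\label{xy}
x(1-x)<y,\qquad y(1-y)<\frac{s}{q+1}<x .
\end{equation}

\medbreak
\noindent\textit{Step 3. We have $\max(x,y)>1/10$.} Assume the contrary. Then (\ref{xy}) gives $0.9d<\delta$ and $0.9\delta<d$. By (b) and (b*), both $\nu(\nu+1)$ and $\mu(\mu+1)$ exceed $0.81q$. If $\nu\neq\mu$, the smaller of these two products is at most $q/2+\sqrt q<0.81q$. Hence $\nu=\mu=\sqrt q\geq64$.

Put $e:=\max(d,\delta)$ and $\theta:=e/q<0.101$. By (\ref{Dr}), $e>2\nu\geq128$. By (c), (c*) and (d),
$$
N_1-q-1\geq eq(1-\theta-1/e),\qquad 2g\leq\nu e(1+\theta).
$$
Theorem \ref{ihara} then gives
$$
2(1-\theta-1/e)^2\leq(1+\theta)(1+\theta+\nu/e).
$$
If $\theta\leq0.05$, we use $\nu/e<1/2$: the left hand side exceeds $1.77$ and the right hand side is below $1.63$. If $\theta>0.05$, we use $\nu/e=1/(\nu\theta)<0.3125$: the left hand side exceeds $1.58$ and the right hand side is below $1.56$. Both cases are impossible.

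\medbreak
\noindent\textit{Step 4. Condition (ii).} Set $Q:=q^{1/3}\geq16$, so that $s\leq Q^2-3$. By (\ref{Dr}), (a) and (\ref{genus}),
$$
b(q-2s+2b-1)\leq s(s-1).
$$
For $b\geq Q+2$, the left hand side would exceed $Q^4-2Q^2>s^2$. Hence $b<Q+2$, $d<Q^2+Q$ and $x<1/10$. By Step 3, $y>1/10$. Since $y(1-y)<1/16$, we get $y>9/10$, and (\ref{xy}) gives
\begin{equation}\label{dl}
\textstyle\delta>q+1-\frac{10}{9}Q^2 .
\end{equation}

We now determine $\nu$. From $\nu\delta\leq d(d-1)$ and $\delta>0.9q$, we get $\nu<1.255Q$. From (b) and $\nu\delta\leq d(d-1)$, we get $q<(\nu+2)d$, so $\nu>Q-3\geq\frac{13}{16}Q$. Thus $q/2<\nu^3<2q$. As $q$ and $\nu$ are powers of the same prime, $q=\nu^3$ and $\mu=\nu^2$.

By (\ref{Dr}) and (\ref{dl}), $bq+d>(\nu-\frac{10}{9})q$. Hence $\nu-1\leq b\leq\nu+1$, and (\ref{Dr}) gives $|q+1-\delta|\leq\nu^2+\nu$. The left hand side of (e) is therefore at least
$$
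(\nu^3+1)^2-(\nu^2+\nu)^2=\nu^6-\nu^4-\nu^2+1 .
$$
To bound the right hand side, note that $M_2-M\leq b(M-N)\leq(\nu+1)s$ by (\ref{Dr}), and that $d-\nu\geq s-1$. So this side is at most
$$
(\nu+1)(\nu^3+\nu+1)s-\nu(s-1)^2+\nu^3 .
$$
This expression increases with $s$ for $s\leq\nu^2$. At $s=\nu^2-3$ it equals $\nu^6-2\nu^4+8\nu^3-2\nu^2-22\nu-3$. So (e) forces $\nu<8$, whereas $\nu=Q\geq16$.

\medbreak
\noindent\textit{Step 5. Condition (iii) with $d\leq q/2$.} Here $D<\frac54bq$. By (b), $dq/2<(\nu+1)D$, and by (a), $D<d^2$. Hence
$$
(\nu+1)^2>\frac{q^2}{4D}>\frac{q}{5b}\geq200b^2 .
$$
So $\nu\geq14b$ and $y<0.09$. As $x<1/2$, (\ref{xy}) gives $x<1/10$. This contradicts Step 3.

\medbreak
\noindent\textit{Step 6. Condition (iii) with $d>q/2$.} The curve $C$ has at least $2N-M>s(q-1)$ smooth rational points. Multiplying the upper bound of (c*) by $\nu$, we get
\begin{equation}\label{star}
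qd+\nu s(q-1)<(q+1)D .
\end{equation}
Since $s>0.499q$ and $D<(b+1)q$, this gives $\nu<2.01(b+1)$, so $\nu+1\leq4b$. As $D<(2b+1)d$, inequality (b) gives $q-d<4b(2b+1)\leq10b^2$. Consequently
\begin{equation}\label{small}
(b+1)(q+2-s)<17b^3<q-2 .
\end{equation}

We claim that $\nu\leq b$. Otherwise, (\ref{star}) gives $D>d+(b+1)s-2(b+2)$. With $D<bq+d$, we obtain $q<(b+1)(q+2-s)+2$, against (\ref{small}).

An equation of $C$ has weight $n-N\leq q(q+1-s)$. By (\ref{small}), this is less than $(q-1-b)(q+2-s)$. Lemma \ref{unstable} with $r=b$ provides a triple $Y$ of degree $b$ such that $\det(X,X^q,Y)$ is nonzero and vanishes on $C$. The triple $X\wedge Y$ is nonzero of degree $b+1<d$, so it does not vanish on $C$. Hence $\gamma=X\wedge Y$ on $C$ and $D\leq(b+1)d$. Now (b) gives
$$
q-d\leq\nu(b-1)+b\leq b^2,
$$
which contradicts (iii).
\end{proof}

\subsection{Curves reaching the bound}
We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

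\begin{prop}\label{reached}
If $a\geq b\geq1$ and $2^ba\leq q$, then some curve of type $(a,b)$ has $(a+b)q+2$ rational points.
\end{prop}

\begin{proof}
The $n$ rational conics through $P$ are the images of the rational lines by $\iota$. They are smooth and any two of them share exactly one rational point. Say that a line and a conic are \emph{disjoint} if they share no rational point. Each conic is disjoint from $\binom q2$ rational lines.

Thus there are $n\binom q2(q+1)^2$ ways to choose a disjoint pair with a rational point $A$ on the line and a rational point $B$ on the conic. There are $nq(q+1)$ ordered pairs of distinct points. So one can fix $A\neq B$ such that a line through $A$ is disjoint, on average, from at least $(q-1)/2$ of the $q+1$ conics through $B$.

By convexity, some $b$ conics through $B$ are all disjoint from at least
$$
(q+1)\binom{(q-1)/2}{b}\Big/\binom{q+1}{b}=:2^{-b}u_b
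$$
lines through $A$. We have $u_1=q-1$ and $u_{j+1}=u_j\big(1-\frac{j+2}{q+1-j}\big)$. By induction $u_j<q+1-j$, so $u_{j+1}>u_j-j-2$. This gives $u_2>q-4$, and $u_b>q-2^b$ in general.

Hence there are more than $a-1$ such lines. The union of $a$ of them has $aq+1$ rational points, and the union of the conics has $bq+1$ others.
\end{proof}

\section{Curves exceeding the bound}\label{S5}

\begin{prop}\label{counter}
In each case below, some curve of type $(a,b)$ violates (\ref{bound}).
\begin{enumerate}[(1)]
\item Let $q=3k+1\geq7$ and $(a,b)=(k+1,k)$. There is a curve with $(a+b)q+a$ rational points.
\item Let $q=\nu^3$ with $\nu\equiv2\bmod3$, and $(a,b)=(\nu^2-\nu,\nu)$. There is a curve with $(a+b)(q+1)$ rational points. The minimum distance of $C_L(Z,\L_{a,b})$ is then exactly $n-q^{2/3}(q+1)$.
\item Let $q=b^j$ with $j\geq4$ and $j\equiv1\bmod3$, and let $a+2b=q-b^2$. There is a curve with at least $(a+b)q+b^3$ rational points.
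\end{enumerate}
\end{prop}

\begin{proof}
(1) The form $U_1^{2k+1}U_2^k+U_2^{2k+1}U_3^k+U_3^{2k+1}U_1^k$ is a section of $\L_{k+1,k}$. As $2k+1+kq=n/3$, its value at $x\in\F_{q^3}^\times$ is the trace of $x^{n/3}$. This trace is $x^{n/3}(1+\zeta+\zeta^2)$, where $\zeta=x^{(q^3-1)/3}$. It vanishes exactly when $\zeta\neq1$, that is at $2n/3=(2k+1)q+k+1$ points.

\medbreak
\noindent(2) With indices modulo $3$, set
$$
F:=\sum_jU_j^\nu B_j,\qquad B_j:=U_{j-1}^{\nu^2+1}+U_{j+1}^{\nu^2+1}+U_{j+1}U_{j-1}^{\nu^2}.
$$
This is a section of $\L_{\nu^2-\nu+1,\nu}$. On the rational line $U_1+U_2+U_3=0$ we have $B_1=B_2=B_3$, so this line is a component of $V(F)$. It is enough to show that $V(F)$ has at least $(\nu^2+1)(q+1)$ rational points. Indeed, we can then remove the line and apply Proposition \ref{BCH}.

The value of $F$ at $x$ is $\Tr_{\F_{\nu^9}/\F_\nu}(x^{1+\nu^2+\nu^4})$. Set $e:=\nu^2+\nu+1$, and consider the cyclic groups $H:=\F_{\nu^3}^\times/\F_\nu^\times$ and $H':=\F_{\nu^9}^\times/\F_\nu^\times$, of orders $e$ and $en$. Let $\Delta\subset H$ and $\Delta'\subset H'$ be the classes of trace zero over $\F_\nu$. We have $1+\nu^2+\nu^4=e(\nu^2-\nu+1)$, and $\nu^2-\nu+1$ is prime to $n$. Hence $x\mapsto x^{1+\nu^2+\nu^4}$ is a bijection from $\P^2(\F_q)$ onto the kernel of the norm $\mathrm N:H'\to H$. We must therefore count $\Delta'\cap\ker\mathrm N$.

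Let $\chi$ be a nontrivial character of $H$. The Gauss sums of $\chi$ and $\chi\circ\mathrm N$ are $\nu\sum_{\Delta}\chi$ and $\nu\sum_{\Delta'}\chi\circ\mathrm N$. By the Hasse--Davenport relation, the second is the cube of the first. Let $\tau$ be the number of triples in $\Delta^3$ with product $1$. By orthogonality,
$$
\sharp(\Delta'\cap\ker\mathrm N)=\nu^2\tau+\frac1e\left(\frac{\nu^8-1}{\nu-1}-\nu^2(\nu+1)^3\right)=\nu^2\tau+\nu^5-\nu^3-\nu^2+1 .
$$
For $u\in\Delta$, the triples $(u,u^\nu,u^{\nu^2})$ and $(u,u^{\nu^2},u^\nu)$ have product $1$. As $\nu\equiv2\bmod3$, the only fixed point of $u\mapsto u^\nu$ in $H$ is $1$, and $1\notin\Delta$. So these triples are distinct and $\tau\geq2(\nu+1)$. The count is thus at least $\nu^5+\nu^3+\nu^2+1=(\nu^2+1)(q+1)$.

\medbreak
\noindent(3) We use a curve studied by Borges \cite{borges}. Take for $P$ a non collinear point of degree $3$ over $\F_b$. In affine coordinates $p_1^q=p_1^b$, so $X^q-X^b$ vanishes to order $b$ at $p_1$. Hence $\det(X,X^b,X^q)$ has multiplicity at least $b$ at $P$.

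This form vanishes on $\P^2(\F_q)$ and is divisible by the $e:=b^2+b+1$ lines defined over $\F_b$, none of which contains $P$. The quotient has degree $q-b^2$ and is a section of $\L_{a,b}$. It vanishes at every rational point off these lines, which cover $e(q-b+1)$ points. As $a+b=q+1-e$, it has at least $n-e(q-b+1)=(a+b)q+b^3$ rational zeros.
\end{proof}

\begin{rem}\label{open}
These examples measure how much of Theorem \ref{ThmB} could be improved. By (2), the bound $q^{2/3}-3$ in (ii) cannot be replaced by $q^{2/3}$, and the exponent $3$ in (iii) is optimal. By (3), the strict inequality $a+2b<q-b^2$ in (iii) cannot be relaxed. We have not decided the values $a+b=q^{2/3}-2$ and $a+b=q^{2/3}-1$. For prime $q$ and $a\approx b$, condition (i) reaches $a+b\approx q/3$ whereas (1) occurs at $a+b\approx2q/3$, and we leave this interval open. Finally, for $b\geq2$ and $2^ba>q$, we have determined the exact minimum distance only in case (2).
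\end{rem}

\end{document}
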